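\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fq}{\F_q}
\newcommand{\mat}{\F_q^{n \times m}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\rk}{\textnormal{rk}}
\newcommand{\Tr}{\textnormal{Tr}}
\newcommand{\GL}{\textnormal{GL}}

\begin{document}

\title[A Short Proof of the Rank Metric Assmus-Mattson Theorem]{A Short Proof of the Assmus-Mattson Theorem for Rank Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $t$-design over $\fq$ is a family of subspaces of $\fq^n$, all of one dimension, that covers the $t$-dimensional subspaces equally often. Byrne and Ravagnani proved that such designs arise from the column spaces of the words of a rank metric code and of its dual, provided that the dual has few weights and an invariance condition holds. We give a short proof of their theorem that uses only linear algebra and counting. The dual codewords are represented by points of the real plane, and the condition on the weights serves to cover all but one of these points by a small number of lines.
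\end{abstract}

\maketitle

\section*{Introduction}

The theorem of Assmus and Mattson \cite{AM} is a standard source of combinatorial designs. For a linear code of length $n$ and minimum Hamming distance $d>t$, it produces $t$-designs from the supports of the codewords whenever the dual code has at most $d-t$ weights between $1$ and $n-t$. Many proofs are known, based for example on coordinate partitions \cite{simonis}, on harmonic weight enumerators \cite{bachoc} and on association schemes \cite{moralestanaka,tanaka}.

Replacing subsets by subspaces leads to designs over $\fq$. Non-trivial ones exist for all $t$ \cite{flv}, but explicit families such as that of \cite{thomas} are scarce. Byrne and Ravagnani \cite{BR} linked these objects to coding theory by proving an Assmus-Mattson Theorem for the rank metric. Their proof follows the classical one. It combines the duality between puncturing and shortening, the rank metric MacWilliams identities \cite{del,alb}, a formula for minors of the $q$-Pascal matrix, and the intersection numbers and duals of subspace designs \cite{suzuki}, and it proceeds by induction on the rank. Byrne, Ceria, Ionica and Jurrius \cite{BCIJ} later obtained a version for weighted designs and $q$-polymatroids, by developing a MacWilliams duality for characteristic polynomials. Closely related, too, is Tanaka's theorem for metric and cometric schemes \cite[Section~5]{tanaka}, which rests on the representation theory of the Terwilliger algebra.

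In this paper we prove the theorem of \cite{BR}, for both the code $\mC$ and its dual $\mC^*$, without any of these tools. All ranks are treated at once, and no Gaussian coefficient, character sum or M\"obius inversion occurs. Given a subspace $H$, we attach to a word of $\mC^*$ with left kernel $K$ the point $(|K|,|K\cap H|)$ of the plane. The moments of degree less than $d$ of these points depend on $H$ only through its dimension. When $H$ has dimension or codimension $t$, a product of at most $d-1$ linear polynomials shows that the same is true of the multiset of points itself. Codimension $t$ gives the designs in $\mC^*$ directly, and dimension $t$ gives those in $\mC$ after one double count.

Each step has a classical precedent. Lemma \ref{lem:uniform} is Delsarte's duality between minimum distance and strength \cite{del}; we include its short proof. Power moments of codes go back to Pless \cite{pless}. Our pair $(|K|,|K\cap H|)$ plays the part of the split weights of Simonis \cite{simonis}, whose Hamming metric proof is the nearest to ours in spirit. The covering by lines is Radon's device for bivariate interpolation \cite{radon,stahldeboor}, and interpolation in several variables was applied to theorems of Assmus-Mattson type by Morales and Tanaka \cite{moralestanaka}. Counting non-orthogonal pairs in place of summing characters is familiar from elementary proofs of the MacWilliams identities; cf.~\cite{changwolf}. What we contribute is the proof obtained by combining these ideas in the rank metric.

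Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} contains the theorem and its proof, which relies on none of the results just cited.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rank Metric Codes}

Let $q$ be a prime power and let $m,n$ be positive integers. Elements of $\fq^n$ are written as columns. Matrices of equal size are paired by the non-degenerate symmetric bilinear form $\langle X,Y\rangle:=\Tr(XY^\top)$.

\begin{definition}
An $\fq$-$[n\times m,k,d]$ \textbf{code} is a $k$-dimensional subspace $\mC\le\mat$ in which the least rank of a non-zero matrix is $d$. Its \textbf{dual} $\mC^*$ is its orthogonal space under $\langle\cdot,\cdot\rangle$, so that $\mC^{**}=\mC$. We write $W_i(\mC)$ for the number of words of rank $i$ in~$\mC$.
\end{definition}

\begin{definition}
The \textbf{support} $\sigma(Y)\le\fq^n$ of $Y\in\mat$ is its column space, and its \textbf{left kernel} is
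$$K(Y):=\{v\in\fq^n : Y^\top v=0\}=\sigma(Y)^\perp,$$
a space of dimension $n-\rk(Y)$. The \textbf{type} of $Y$ relative to a subspace $H\le\fq^n$ is the point
$$p_H(Y):=\big(\,|K(Y)|,\ |K(Y)\cap H|\,\big)\in\R^2.$$
\end{definition}

\subsection{Subspace Designs}

We use the terminology of \cite{BR}, where designs have no repeated blocks.

\begin{definition}
A set of $u$-dimensional subspaces of $\fq^n$, called \textbf{blocks}, is a \textbf{$t$-design over $\fq$} if the number of blocks containing a $t$-dimensional subspace $T\le\fq^n$ does not depend on $T$.
\end{definition}

\begin{definition}
The \textbf{$u$-supports} of a code $\mC$ are the supports of its words of rank~$u$. The code is \textbf{$u$-invariant} if each $u$-support is the support of the same number $\mu(\mC,u)$ of words of $\mC$.
\end{definition}

\section{A Proof of the Assmus-Mattson Theorem for the Rank Metric}\label{sec:main}

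Our goal is Theorem \ref{th:AM}. In all that follows, $\mC$ is a fixed $\fq$-$[n\times m,k,d]$ code. The first two lemmas record what the minimum distance of $\mC$ says about the kernels of the words of $\mC^*$.

\begin{lemma}\label{lem:uniform}
Let $U\le\fq^n$ have dimension $r<d$. Then exactly $q^{-mr}|\mC^*|$ words $Y\in\mC^*$ satisfy $U\le K(Y)$.
\end{lemma}

\begin{proof}
Let the columns of $G\in\fq^{n\times r}$ be a basis of $U$. The words in question form the kernel of the map $\mC^*\to\fq^{r\times m}$, $Y\mapsto G^\top Y$, so it suffices to show that this map is onto. If $Z$ is orthogonal to its image, then $\langle GZ,Y\rangle=\langle Z,G^\top Y\rangle=0$ for all $Y\in\mC^*$. Thus $GZ$ is a word of $\mC$ of rank at most $r<d$. Hence $GZ=0$, and so $Z=0$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $f\in\R[x,y]$ have total degree less than $d$. Then $\sum_{Y\in\mC^*}f(p_H(Y))$ takes the same value for all subspaces $H\le\fq^n$ of a given dimension.
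\end{lemma}

\begin{proof}
We may assume that $f=x^ay^b$ with $a+b<d$. Then $f(p_H(Y))$ is the number of tuples $v\in(\fq^n)^a\times H^b$ whose entries all lie in $K(Y)$. Exchanging the order of summation and applying Lemma \ref{lem:uniform} to the span of these entries gives
$$\sum_{Y\in\mC^*}f(p_H(Y))=|\mC^*|\sum_{v\in(\fq^n)^a\times H^b}q^{-m\dim\operatorname{span}(v)}.$$
The right-hand side is unchanged if $H$ is replaced by $AH$ with $A\in\GL_n(\fq)$.
\end{proof}

The next result is the only place where the weights of $\mC^*$ are used.

\begin{proposition}\label{prop:types}
Let $1\le t<d$ be an integer such that
\begin{equation}\label{eq:hyp}
|\{1\le i\le n-t \ : \ W_i(\mC^*)\ne0\}|\le d-t.
\end{equation}
Let $H,H'\le\fq^n$ satisfy $\dim H=\dim H'\in\{t,n-t\}$. Then for every $p\in\R^2$ we have
$$|\{Y\in\mC^*:p_H(Y)=p\}|=|\{Y\in\mC^*:p_{H'}(Y)=p\}|.$$
\end{proposition}

\begin{proof}
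Let $\delta(p)$ be the left-hand side minus the right-hand side, and let $P$ be the finite set of points where $\delta\ne0$. As $p_H(0)=p_{H'}(0)$, each point of $P$ is the type of a non-zero word of $\mC^*$ relative to $H$ or to $H'$. For $0\le s\le t$ define the line
$$L_s:\quad
\begin{cases}
y=q^s & \text{if } \dim H=t,\\
y=q^{-s}x & \text{otherwise.}
\end{cases}$$
These lines are pairwise disjoint in the half-plane $x>0$, which contains $P$.

Let $0\ne Y\in\mC^*$ and write $K=K(Y)$. Put $s=\dim(K\cap H)$ in the first case and $s=\dim(K/(K\cap H))$ in the second. In both cases $s\le t$ and $p_H(Y)\in L_s$. Also $s\le\dim K$, so $1\le\rk(Y)\le n-s$. The same holds for $H'$. By \eqref{eq:hyp}, at most $(d-t)+(t-s)$ ranks between $1$ and $n-s$ occur in $\mC^*$, and a type on $L_s$ is determined by its first coordinate $q^{n-\rk(Y)}$. Therefore
$$P\subseteq L_0\cup\dots\cup L_t\qquad\text{and}\qquad |P\cap L_s|\le d-s\quad\text{for } 0\le s\le t.$$

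Suppose that $P\ne\emptyset$, and choose $p_0\in P\cap L_s$ with $s$ as large as possible. Take the lines $L_j$ with $j<s$, together with the vertical lines through the points of $P\cap L_s$ other than $p_0$. They cover $P\setminus\{p_0\}$ and avoid $p_0$, and there are at most $s+(d-s-1)=d-1$ of them. If $f$ is the product of linear polynomials defining these lines, then Lemma~\ref{lem:moments} yields the contradiction
\[
0=\sum_{p\in P}\delta(p)f(p)=\delta(p_0)f(p_0)\ne0. \qedhere
\]
\end{proof}

We can now prove the theorem of Byrne and Ravagnani, in the following form.

\begin{theorem}\label{th:AM}
Let $\mC$ be an $\fq$-$[n\times m,k,d]$ code and let $1\le t<d$ satisfy \eqref{eq:hyp}. Let $\mD\in\{\mC,\mC^*\}$ and $1\le u\le n$. Then the number
$$\lambda(\mD,T):=|\{X\in\mD \ : \ \rk(X)=u,\ T\le\sigma(X)\}|$$
is the same for all $t$-dimensional subspaces $T\le\fq^n$. In particular, if $\mD$ is $u$-invariant, then its $u$-supports are the blocks of a $t$-design over $\fq$.
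\end{theorem}

\begin{proof}
We have $T\le\sigma(Y)$ if and only if $K(Y)\le T^\perp$. Hence $\lambda(\mC^*,T)$ is the number of $Y\in\mC^*$ with $p_{T^\perp}(Y)=(q^{n-u},q^{n-u})$, which is independent of $T$ by Proposition \ref{prop:types}.

To treat $\mC$, define
\begin{align*}
\Omega(T)&:=\{X\in\mat \ : \ \rk(X)=u,\ T\le\sigma(X)\},\\
N(T,Y)&:=|\{X\in\Omega(T) \ : \ \langle X,Y\rangle\ne0\}|.
\end{align*}
The linear form $Y\mapsto\langle X,Y\rangle$ vanishes on $\mC^*$ if $X\in\mC$, and otherwise it is non-zero on exactly $(1-q^{-1})|\mC^*|$ words of $\mC^*$. Consequently,
\begin{equation}\label{eq:count}
\sum_{Y\in\mC^*}N(T,Y)=(1-q^{-1})\,|\mC^*|\,\big(|\Omega(T)|-\lambda(\mC,T)\big).
\end{equation}
For $A\in\GL_n(\fq)$ and $B\in\GL_m(\fq)$, the map $X\mapsto AXB$ is a bijection from $\Omega(T)$ to $\Omega(AT)$. In particular, $|\Omega(T)|$ is independent of $T$.

We claim that $N(T,Y)$ is a function of the type $p_T(Y)$ alone. Let $p_T(Y)=p_{T'}(Y')$, where $\dim T=\dim T'=t$. Extending bases of the two intersections, we find $A\in\GL_n(\fq)$ with $AT=T'$ and $AK(Y)=K(Y')$. The matrices $Y^\top$ and $Y'^\top A$ then have the same null space, so $Y^\top=BY'^\top A$ for some $B\in\GL_m(\fq)$. For every $X$ we get
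$$\langle AXB,Y'\rangle=\Tr(XBY'^\top A)=\langle X,Y\rangle.$$
The bijection above now shows that $N(T,Y)=N(T',Y')$, as claimed.

By the claim and Proposition \ref{prop:types}, the left-hand side of \eqref{eq:count} is independent of $T$. Therefore so is $\lambda(\mC,T)$.

Finally, let $\mD$ be $u$-invariant. If it has no word of rank $u$ there is nothing to prove. Otherwise each $T$ lies in exactly $\lambda(\mD,T)/\mu(\mD,u)$ of its $u$-supports.
\end{proof}

\begin{remark}
In \cite{BR} it is assumed, besides \eqref{eq:hyp}, that $\mC$ is $u$-invariant for all $u\le w$ (resp.\ that $\mC^*$ is $u$-invariant for all $u\le w^*$). The conclusion there is that the $u$-supports form a $t$-design for $d\le u\le w$ (resp.\ for $d^*\le u\le\min\{w^*,n-t\}$, where $d^*$ is the minimum distance of $\mC^*$). Theorem \ref{th:AM} contains both assertions. It requires invariance only at the rank under consideration, and it does not need the bound $u\le n-t$ for $\mC^*$. Its first part says that the supports, counted with multiplicity, form weighted subspace designs. That viewpoint is due to \cite{BCIJ}, whose setting also includes $q$-polymatroids that do not come from codes; the present proof concerns codes only.
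\end{remark}

\begin{remark}
If $\mC^*$ has words of some rank $u$ with $1\le u<t$, then the conclusion for this $u$ holds trivially, as no block contains $T$. More is true in this case. The count in the proof of Proposition \ref{prop:types} shows that \eqref{eq:hyp} also holds with $u$ in place of $t$. By Theorem~\ref{th:AM}, every $u$-dimensional subspace of $\fq^n$ is then the support of the same number of words of $\mC^*$.
\end{remark}

\end{document}
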